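# Parity breaking in odd dimensions at finite temperature to all orders in spatial derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ζ-function regularized effective action of fermions in $d+1$ dimensions, $d$ even, is expanded to all orders in the number of spatial covariant derivatives, at finite temperature and for arbitrary non-Abelian, time-dependent gauge fields. For analytic backgrounds a factorial bound on the remainder is proved and shown to be optimal. The suitably truncated series is then exponentially accurate. The imaginary part at order $d+2k$ is shown to follow from the first $k$ gradient corrections to a scalar determinant. This gives its three leading terms in closed form in every odd dimension. In 2+1 dimensions the imaginary part is obtained through sixth order and the real part through fourth order. The results are checked against the known second order, Abelian configurations, the zero temperature limit and perturbation theory.

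PACS numbers: 11.10.Wx, 11.10.Kk, 11.15.-q, 11.30.Er

Keywords: finite temperature, Chern-Simons term, odd dimensions, derivative expansion, effective action

## I. Introduction

In an odd-dimensional space-time, the determinant of the Dirac operator has a phase. At zero temperature its leading part is the Chern-Simons term, whose coefficient is constrained by invariance under large gauge transformations [1]. For massless fermions the whole phase is an η-invariant [2].

For massive fermions at finite temperature, perturbation theory gives a Chern-Simons coefficient that is not quantized. Gauge invariance is recovered when the Polyakov loop is kept to all orders. This was shown in 0+1 dimensions [3], in 2+1 dimensions [4,5], and in higher odd dimensions [6]. The closed formulas of [4–7] refer to backgrounds without electric field.

General backgrounds were treated by Salcedo [8], who expanded in spatial covariant derivatives only and computed the 2+1-dimensional action through second order. A shorter derivation of the anomalous part followed in [9]. Beyond second order, Brandt, Das, Frenkel and Taylor [10] obtained what are here the fourth and sixth orders of the phase, for static Abelian fields in 2+1 dimensions. For bosonic operators, thermal expansions to second order in spatial derivatives, and to fourth order in all derivatives, are given in [11]. A closely related problem is that of chiral fermions in even dimensions at zero temperature [12–15], which is compared with ours in Sec. IV F.

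In this work the result of [8] is extended in three ways, always for arbitrary non-Abelian and time-dependent gauge fields.

1. The expansion is established to all orders in every odd dimension, with a bound on the remainder whose factorial growth is optimal.
2. Every correction to the leading term of the phase is reduced to a scalar determinant at lower order. The order needed does not increase with the dimension.
3. The leading term of the phase and its first two corrections are obtained in every odd dimension. In 2+1 dimensions these are the orders two, four and six.

To our knowledge neither the bound, nor the reduction, nor the formulas in this generality have been given before.

We use the method of symbols [8,16] and Chan's expansion of the scalar determinant [17,18]. These are combined with a scaling identity, which removes the usual need to reconstruct the action from its current, and with a count of Dirac matrices. The count is modeled on Getzler's proof of the index theorem [19]. Shifting the connection by a Dirac matrix is a variant of a device of Bismut and Freed [20]. The limit of slow spatial variation is the adiabatic limit, studied for the η-invariant by Bismut and Cheeger [21].

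Section II fixes the setting, and Sec. III gives the 0+1-dimensional propagator from which all terms are built. The results are stated and checked in Sec. IV. They are derived in Sec. V (all orders), Sec. VI (imaginary part) and Sec. VII (real part). Appendix A proves the estimate behind the remainder bound, and Appendix B treats constant fields.

## II. General considerations

### A. The Dirac operator

Space is a flat torus of even dimension $d\ge2$. The fermions are antiperiodic in $x_0$ with period $\beta=1/T$. The covariant derivative $D_\mu=\partial_\mu+A_\mu$ is a smooth U($N_f$) connection, and fluxes are allowed. The Dirac matrices are Hermitian, with $\gamma_0\gamma_1\cdots\gamma_d=\eta\, i^{d/2}$ and $\eta=\pm1$. We write
$$E_i=[D_0,D_i],\qquad F_{ij}=[D_i,D_j],\qquad \mathcal D_\mu=[D_\mu,\ \cdot\ ].$$
For $d=2$ these are the conventions of [8].

The expansion is defined by the dilated configurations $A_0(x_0,\lambda\mathbf x)$, $\lambda A_i(x_0,\lambda\mathbf x)$. After rescaling $\mathbf x$, the Dirac operator is
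$$\mathrm D=m+\gamma_0D_0+\Pi,\qquad \Pi=\lambda\gamma_iD_i, \tag{1}$$
with $m\ge0$ a constant. Then
$$K=\mathrm D^\dagger\mathrm D=m^2-D_0^2-\lambda^2D_i^2-S,\qquad S=\lambda\gamma_0\gamma_iE_i+\tfrac12\lambda^2\gamma_i\gamma_jF_{ij}, \tag{2}$$
$$\mathrm D^{-1}=(m-\gamma_0D_0-\Pi)K^{-1}. \tag{3}$$

At fixed $\mathbf x$, $D_0$ is an operator on the time circle. Let $\delta$ be the smallest modulus of its eigenvalues, minimized over $\mathbf x$. We assume $m^2+\delta^2>0$. Thus $m=0$ is allowed when the Polyakov loop nowhere has the eigenvalue $-1$.

We also take $\lambda$ small enough that $\lambda\|\gamma_iE_i\|\le\frac12(m^2+\delta^2)$. Since $K=m^2-D_0^2+\Pi^\dagger\Pi-\lambda\gamma_0\gamma_iE_i$, this gives
$$K\ge\Pi^\dagger\Pi+\tfrac12(m^2+\delta^2), \tag{4}$$
and the same holds for every larger mass.

### B. The effective action

The effective action is
$$W=\frac{d}{ds}\,\mathrm{Tr}\,\mathrm D^{-s}\Big|_{s=0}, \tag{5}$$
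with the cut on the negative real axis ($\sigma=+1$ in [8]). The trace has a meromorphic continuation which is regular at $s=0$ [22]. $W$ depends only on the spectrum, so it is invariant under small and large gauge transformations. The other choice of cut adds the parity anomaly, a local polynomial, and negative masses follow by parity [4,8].

Write $W=W^++W^-$, with $W^+$ real and $W^-$ imaginary. The replacement $\gamma_\mu\to-\gamma_\mu$ turns $\mathrm D$ into $\mathrm D^\dagger$. Hence $W^-$, the pseudo-parity odd component, consists of the terms with an odd number of Dirac matrices.

### C. Method of symbols

On the plane wave $e_p=e^{i\mathbf p\mathbf x/\lambda}$, the operator $\lambda D_i$ becomes $ip_i+\lambda D_i$. At fixed $\mathbf x$ and $\mathbf p$ define
$$N=(m^2+p^2-D_0^2)^{-1},\qquad G=(m+\gamma_0D_0+i\gamma_ip_i)^{-1},\qquad G^\dagger G=N. \tag{6}$$
The symbol of $\mathrm D^{-1}$ is $\sum_n\lambda^nG_n$, with
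$$G_0=G,\qquad G_n=-G\,\gamma_i\,(\partial_iG_{n-1}+A_iG_{n-1}). \tag{7}$$

Let $\mathrm{tr}_D$ be the Dirac trace and $\mathrm{tr}$ the flavor trace. Let $\mathrm{Tr}_0$ be the trace over flavor and antiperiodic functions of time. We use
$$\langle O\rangle=\int d^dx\int\frac{d^dp}{(2\pi)^d}\,\mathrm{Tr}_0\,O, \tag{8}$$
where the trace is taken first. If $O$ is a differential form, its $d$-form part is integrated.

The *order* of a term is the number of $D_i$ it contains, so $E_i$ has order one and $F_{ij}$ order two. In a functional trace, order $n$ comes with $\lambda^{n-d}$. A subscript $n$ selects this coefficient, and inside it we set $\lambda=1$.

### D. Covariant derivative expansion of the scalar determinant

We use the following result of Chan [17], in the form given in Eq. (4.2) of [14]. Let $K=M-D_i^2$, where $M$ and the connection are arbitrary non-commuting fields. Put $\mathcal N=(p^2+M)^{-1}$, $\mathcal N_i=\mathcal D_i\mathcal N$ and $\mathcal N_{ii}=\mathcal D_i^2\mathcal N$. Then
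$$L=\mathrm{Tr}\log K=\sum_{k\geq0}L_{2k},\qquad L_0=-\langle\mathrm{tr}_D\log\mathcal N\rangle .$$
For $k\ge1$, $L_{2k}$ is the trace of a polynomial in $p^2$, $\mathcal N$, $F_{ij}$ and their covariant derivatives, with $2k$ explicit $D_i$ in all. The first two are
$$L_2=\frac1d\,\langle p^2\,\mathrm{tr}_D\,\mathcal N_i^2\rangle, \tag{9}$$
$$L_4=\frac{4}{d(d+2)}\Big\langle p^4\,\mathrm{tr}_D\Big[\mathcal N_i^2\mathcal N_j^2-\tfrac12(\mathcal N_i\mathcal N_j)^2-(\mathcal N\mathcal N_{ii})^2-2\mathcal NF_{ij}\mathcal N\mathcal N_i\mathcal N_j-\tfrac12(F_{ij}\mathcal N^2)^2\Big]\Big\rangle. \tag{10}$$

In our case $M=m^2-D_0^2-S$, and so
$$\mathcal N=N+NSN+NSNSN+\cdots. \tag{11}$$

Chan's formulas are rearrangements of the expansion of the symbol. They use only the cyclic property and integration by parts in $\mathbf x$ and $\mathbf p$. These operations remain valid with the time circle included in the internal space. Indeed, by dimensional counting a term of order $n$ has degree at most $-n$ in $(m,\mathbf p,D_0)$. For $n\ge d+2$ it converges absolutely and vanishes as $m\to\infty$. Lower orders will be rearranged only after enough derivatives with respect to $m$ have been taken to make them convergent.

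## III. The 0+1-dimensional case

At fixed $\mathbf x$, $N$ is a 0+1-dimensional propagator of mass $\varepsilon=\sqrt{m^2+p^2}$, and it can be written without fixing the gauge. Let $U(t,t')$ be the parallel transporter in time, $D_0U=0$ with $U(t,t)=1$. The Polyakov loop is $\Omega(t)=U(t+\beta,t)$. The method of images gives
$$N(t,t')=\frac1{2\varepsilon}\sum_{k\in\mathbb Z}(-1)^ke^{-\varepsilon|t-t'+k\beta|}\,U(t+k\beta,t'). \tag{12}$$
For $0\le t-t'<\beta$ the series sums to
$$N(t,t')=\frac1{2\varepsilon}\left[\frac{e^{-\varepsilon(t-t')}}{1+e^{-\beta\varepsilon}\Omega(t)}-\frac{e^{\varepsilon(t-t')}}{1+e^{\beta\varepsilon}\Omega(t)}\right]U(t,t'). \tag{13}$$
Spatial derivatives follow from $\mathcal D_iN=-N\{D_0,E_i\}N$. Every trace below is therefore an integral of explicit kernels, with no frequency sum left to do.

If a matrix field $O$ commutes with $D_0$, the symmetric coincidence limit of (13) gives
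$$\mathrm{Tr}_0(D_0NO)=\partial_\varepsilon\,\mathrm{tr}\,[\varphi(\varepsilon)O],\qquad \varphi(\varepsilon)=\frac12\log\frac{1+e^{-\beta\varepsilon}\Omega^{-1}}{1+e^{-\beta\varepsilon}\Omega}. \tag{14}$$
The imaginary part of the 0+1-dimensional action [3,8] is $\eta\,\mathrm{tr}\,\varphi(m)$.

## IV. Summary of the main results and discussion

**All orders.** Call a background *analytic* if, in local gauges periodic in $x_0$, the $A_\mu$ have bounded holomorphic extensions in $\mathbf x$, uniformly in $x_0$. For such a background there is a constant $C$, independent of $r$ and $\lambda$, such that
$$\Big|W-\sum_{n<r}\lambda^{n-d}W_n\Big|\le C^r\,r!\,\lambda^{r-d}\qquad\text{for all } r\ge d+2. \tag{15}$$
For backgrounds that are only smooth, (15) holds with an unspecified constant $C_r$ in place of $C^rr!$. The odd orders vanish, and all ultraviolet finite orders are given by
$$W_n=\frac1{n-d}\,\big\langle\mathrm{tr}_D\,(m+\gamma_0D_0)\,G_n\big\rangle,\qquad n\ge d+2. \tag{16}$$

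Choosing $r$ to be the integer part of $1/(C\lambda)$ in (15) leaves an error $O(e^{-c/\lambda})$ with $c>0$. The factor $r!$ cannot be replaced by a smaller power of $r!$, because a constant electric field has $|W_n|\ge c^nn!$ for even $n$ (Appendix B).

**Imaginary part.** $W_n^-=0$ for $n<d$, and for $n\geq d+2$
$$W_n^-=\frac{m}{2(n-d)}\sum_{k=1}^{(n-d)/2}\big[\partial_\nu L_{2k}\big]_n . \tag{17}$$
Here $\partial_\nu$ is the first variation under $D_i\to D_i+\nu\gamma_i$ at fixed $M$.

To write the first terms, let $E=E_idx_i$ and $F=\frac12F_{ij}dx_idx_j$. Define a form $Y$ of even degree and a form $X$ of odd degree by the finite sum
$$Y+iX=\sum_{k\ge0}N\big[(F+iE)N\big]^k. \tag{18}$$
Let $\iota_i$ be the contraction that removes $dx_i$, and let $\mathrm{div}=\iota_i\mathcal D_i$. Then, in every odd dimension,
$$W_d^-=-\eta\,(2i)^{d/2}\int_m^\infty d\mu\;\langle D_0Y\rangle\big|_{m\to\mu}, \tag{19}$$
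$$W_{d+2}^-=\eta\,(2i)^{d/2}\,\frac{2m}{d}\,\langle p^2\,Y\,\mathrm{div}X\rangle, \tag{20}$$
$$W_{d+4}^-=m\,\Big\langle\mathrm{tr}_D\Big(\frac{p^2}{4d}\,\mathcal N_i+\frac{p^4}{d(d+2)}\,J_i[\mathcal N]\Big)[\gamma_i,\mathcal N]\Big\rangle_{d+4}, \tag{21}$$
where
$$J_i[\mathcal N]=\{\mathcal N_i,\mathcal N_j^2\}-\mathcal N_j\mathcal N_i\mathcal N_j+2\mathcal D_i(\mathcal N\mathcal N_{jj}\mathcal N)-[\mathcal N_j,\mathcal NF_{ij}\mathcal N]. \tag{22}$$
Inserting the known $L_6$ [18] in (17) would give $W^-_{d+6}$. We do not write it out.

**2+1 dimensions.** Let $B=F_{12}$, $P=E_iNE_i$ and $Q=\epsilon_{ij}E_iNE_j$, and define
$$\begin{aligned}&X_j=NE_jN,\qquad Y_{12}=N(B-Q)N,\qquad Z=-NPN,\\ &\tilde X_j=N(E_jZ+\epsilon_{ij}E_iY_{12}-\epsilon_{ij}BX_i),\qquad \tilde Y=N(BZ-\epsilon_{ij}E_i\tilde X_j).\end{aligned} \tag{23}$$
Evaluating (22) on the form (18) defines the components in
$$J_i[Y+iX]=J_i[N]+iJ_{i|j}\,dx_j+J_{i|12}\,dx_1dx_2 .$$
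With $N_i=\mathcal D_iN$, the terms that follow those of [8] are
$$W_4^-=2i\eta m\,\big\langle p^2\,N(B-\epsilon_{jk}E_jNE_k)N\;\mathcal D_i(NE_iN)\big\rangle, \tag{24}$$
$$W_6^-=i\eta m\,\Big\langle p^2\big(\tilde Y\mathcal D_iX_i+Y_{12}\mathcal D_i\tilde X_i\big)+\tfrac12p^4\big(Y_{12}J_{i|i}-X_iJ_{i|12}\big)\Big\rangle, \tag{25}$$
$$\begin{aligned}W_4^+=-\Big\langle&\tfrac12(NB)^2-NBNQ+\tfrac14(NQ)^2-\tfrac14(NP)^2+p^2\big[N_{ii}NPN-\tfrac12(\mathcal D_iX_j)^2\big]\\&+\tfrac12p^4\big[N_i^2N_j^2-\tfrac12(N_iN_j)^2-(NN_{ii})^2-2\epsilon_{ij}NBNN_iN_j-(BN^2)^2\big]\Big\rangle.\end{aligned} \tag{26}$$

Eqs. (19)–(26) are exact in the temperature, the Polyakov loop and the time derivatives. They are traces of covariant operators, so their invariance under large gauge transformations is manifest. They refer to Euclidean time, and (15) makes no statement about the continuation to real frequencies.

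### A. The second order

For $d=2$ the 2-form part of $Y$ is $N(F-ENE)N$. Let $x_1,x_2$ be the eigenvalues of $D_0$ on the two sides of the first $E$, and let $N^{(a)}=(m^2+p^2-x_a^2)^{-1}$. The cyclic property antisymmetrizes the kernel of $E^2$. An elementary integration gives
$$\int\frac{d^2p}{(2\pi)^2}N^{(1)}N^{(2)}\big(x_1N^{(1)}-x_2N^{(2)}\big)=\frac{H}{4\pi(x_1-x_2)},$$
$$H=\frac1{x_1^2-x_2^2}\log\frac{m^2-x_1^2}{m^2-x_2^2}+\frac{m^2-x_1x_2}{(m^2-x_1^2)(m^2-x_2^2)}.$$
Therefore (19) implies
$$\partial_mW_2^-=\frac{i\eta}{2\pi}\int\mathrm{Tr}_0\Big[\frac{D_0}{m^2-D_0^2}F-\frac{H}{2(x_1-x_2)}E^2\Big]. \tag{27}$$
This is the kernel found in Sec. VII of [8], with the same function $H$.

### B. Abelian-like reductions

If $E_i=0$, then $F$ commutes with $D_0$ and $Y=\sum_kN^{k+1}F^k$. Eqs. (14) and (19) give
$$W_d^-=\eta\int\mathrm{tr}\big[e^{iF/2\pi}\varphi(m)\big]. \tag{28}$$
In this case $\gamma_0$ commutes with $K$ and anticommutes with $\Pi$, so the odd part of (40) below vanishes. Thus $W^-$ does not depend on $\lambda$ and (28) is exact, in agreement with [4–7].

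For static Abelian fields in 2+1 dimensions put $A_0=ia$ and $B=ib$. With $\omega$ running over the fermionic frequencies, define
$$g_k(a)=\sum_\omega\big[m^2+(\omega+a)^2\big]^{-k},\qquad g_1=\frac{\beta}{2m}\,\frac{\sinh\beta m}{\cosh\beta m+\cos\beta a}.$$
Then (24) becomes
$$W_4^-=\frac{i\eta m}{12\pi}\int d^2x\;b\,\Big[g_2\,\nabla^2a+\tfrac12(\partial_ag_2)\,(\nabla a)^2\Big]. \tag{29}$$
In Appendix B the nonlinear terms of (29) and (25) are compared with the exact constant-field propagator. They agree at every temperature.

### C. Zero temperature limit

At $T=0$ one has $\int\frac{d\omega\,d^2p}{(2\pi)^3}\,p^2N^4=1/(96\pi m^3)$. To leading order in $1/m$, (24) is then
$$W_4^-=\frac{i\eta}{48\pi m^2}\int d^3x\,\mathrm{tr}\,(B\,\mathcal D_iE_i). \tag{30}$$
This is the part with four spatial indices of the known term $-\frac{i\eta}{96\pi m^2}\int\epsilon_{\mu\nu\alpha}\mathrm{tr}(F_{\rho\mu}\mathcal D_\alpha F_{\rho\nu})$ [8].

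Lorentz invariance also tests (25). Let $f_\mu$ be the dual of an Abelian field strength. The only parity odd invariant with four $f$'s and one derivative is $f^2\epsilon_{\mu\nu\alpha}f_\mu\partial_\nu f_\alpha$. For static fields it requires $b(\nabla a)^2\nabla^2a$ and $b\,\partial_ia\,\partial_ja\,\partial_i\partial_ja$ to have equal coefficients. The $p^2$ term of (25) has this property by itself. In the $p^4$ term, the first three terms of (22) contribute $8N^7$ to the difference of the two coefficients, under the $\omega$ integral. The last term contributes $-8N^7$, so the difference vanishes.

### D. Massless fermions

At $m=0$, with $\delta>0$, all the corrections (17) vanish. This agrees with the exact result of [2]. The leading term (19) remains, and it is the adiabatic limit of the η-invariant [21].

### E. Perturbative result

For $d=2$, the part of $W^-$ quadratic in the gauge field is $-i\eta m\int\epsilon_{\mu\nu\alpha}\mathrm{tr}(A_\mu I\,\partial_\nu A_\alpha)$, where $I(q)$ is the scalar one-loop integral. Average its Taylor series over the direction of $\mathbf q$, factor the Laplacian in $\mathbf p$ into its two complex derivatives, and integrate by parts. This gives
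$$I=\sum_l(-\mathbf q^2)^lI_l,\qquad I_l=T\sum_\omega\int\frac{d^2p}{(2\pi)^2}\,p^{2l}\,(N_\omega N_{\omega+q_0})^{l+1},$$
with $N_\omega=(m^2+p^2+\omega^2)^{-1}$. Under the integral, $\mathbf q^2\epsilon_{\mu\nu\alpha}A_\mu\partial_\nu A_\alpha$ equals $2B\,\partial_iE_i$. Hence
$$W^-_{2l+2}=2i\eta m\int d^3x\,\mathrm{tr}\big[B\,I_l\,(\nabla^2)^{l-1}\partial_iE_i\big]+O(A^3). \tag{31}$$
For $l=1,2$ these are the quadratic parts of (24) and (25), at every external frequency $q_0$.

### F. Relation to the chiral case

Formally, (1) is a $d$-dimensional chiral Dirac operator with mass matrices $m\pm D_0$. For finite mass matrices, the real part is known to fourth order, and the imaginary part at leading order in $d=2,4$ [12]. The imaginary part is also known at the next order in $d=2$ [13,14], and sixth order terms in $d=4$ have been computed for the Standard Model [15].

Eqs. (24) and (26), and (19) for $d=4$, are thus thermal counterparts of known chiral formulas. We have not compared them term by term. The scalar mass in (1) is a constant c-number, and this is what makes the reduction (17) possible. It yields the first two corrections in all dimensions at once.

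## V. The effective action to all orders

### A. The resolvent

In this subsection the mass is a variable $\mu\ge m$. Partition the torus into finitely many boxes $\mathcal B$. Choose each inside a larger open box $\mathcal B'$ on which a gauge periodic in $x_0$ is given. Let $\chi$ be smooth, supported in $\mathcal B'$, and equal to 1 near $\mathcal B$.

Define $u_0=\chi G$, $u_n=-G\gamma_iD_iu_{n-1}$ and $v=\gamma_iD_iu_{r-1}$. On $\mathcal B$ we have $u_n=G_n$. Since $\mathrm D(e_pu)=e_p(G^{-1}+\lambda\gamma_iD_i)u$, applying $\mathrm D$ to $e_p\sum_{n<r}\lambda^nu_n$ gives a telescoping sum. The result is the exact identity
$$\mathrm D^{-1}(e_p\chi)=e_p\sum_{n<r}\lambda^nu_n-\lambda^r\,\mathrm D^{-1}(e_pv). \tag{32}$$

For a trace class operator $O$,
$$\mathrm{Tr}\,O=\sum_{\mathcal B}\int\frac{d^dp}{(2\pi\lambda)^d}\,\mathrm{tr}_D\mathrm{Tr}_0\int_{\mathcal B}d^dx\;\bar e_p\,O(e_p\chi). \tag{33}$$
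For rank one this is Plancherel's formula, and the general case follows by linearity and continuity.

The operator $\partial_\mu^j\mathrm D^{-1}$ is trace class for $j\ge d+1$. From (32) and (33),
$$\mathrm{Tr}\,\partial_\mu^j\mathrm D^{-1}=\sum_{n<r}\lambda^{n-d}\langle\mathrm{tr}_D\,\partial_\mu^jG_n\rangle+\partial_\mu^jR_r(\mu), \tag{34}$$
where $R_r$ is the last term of (32) inserted in (33).

Let $\mathcal H$ be the Hilbert space of time, flavor and spin, and regard $v$ as a map from $\mathcal H$ to $L^2(\mathcal B',\mathcal H)$. Appendix A shows that $\chi$ can be chosen so that the trace norm of this map obeys
$$\|v\|_1\le C^r\,r!\,\kappa^{1-r},\qquad \kappa^2=\mu^2+p^2+\delta^2. \tag{35}$$
Here and below $C$ may change from line to line, but it does not depend on $r$, $\lambda$, $\mu$ or $p$.

By (4), $\|\mathrm D^{-1}\|^2\le2/(\mu^2+\delta^2)$. For $r\ge d+2$ the momentum integral of (35) converges, and so
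$$|R_r(\mu)|\le C^r\,r!\,\lambda^{r-d}\,(\mu^2+\delta^2)^{(d-r)/2}. \tag{36}$$
Each derivative with respect to $\mu$ inserts one more $G$ or $\mathrm D^{-1}$. Thus $\partial^j_\mu R_r=O(\mu^{d-r-j})$, and likewise $\langle\mathrm{tr}_D\partial_\mu^jG_n\rangle=O(\mu^{d-n-j})$ whenever $n+j>d$.

### B. The ζ-function

Euler's beta integral, applied to each eigenvalue, gives for $d+1<\mathrm{Re}\,s<j+1$
$$\mathrm{Tr}\,\mathrm D^{-s}=\frac{(-1)^j}{\Gamma(s)\Gamma(j+1-s)}\int_m^\infty d\mu\,(\mu-m)^{j-s}\;\mathrm{Tr}\,\partial_\mu^j\mathrm D^{-1}. \tag{37}$$

Suppose a contribution to the trace on the right has the form $\partial_\mu^jf$, with $\partial_\mu^lf=O(\mu^{-2-l})$ for all $l\ge0$. Its integral then converges near $s=0$. Since $1/\Gamma(s)=s+O(s^2)$, its contribution to $W$ is
$$\frac{(-1)^j}{j!}\int_m^\infty d\mu\,(\mu-m)^j\,\partial_\mu^jf=\int_m^\infty d\mu\,f(\mu). \tag{38}$$

Insert (34) in (37), and call $\lambda^{n-d}\zeta_n(s)$ the $n$th term. Eq. (38) applies to the remainder and to all $n\ge d+2$. It follows that $\sum_{n\le d+1}\lambda^{n-d}\zeta_n(s)$ continues regularly to $s=0$ for each $\lambda$. Taking $d+2$ values of $\lambda$ shows that each of these $\zeta_n$ does so.

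We set $W_n=\zeta_n'(0)$. Then the left-hand side of (15) is $|\int_m^\infty R_r\,d\mu|$, and (36) proves (15).

Conjugation by $\gamma_0$ turns $G_n(\mathbf p)$ into $(-1)^nG_n(-\mathbf p)$, so the odd orders vanish.

### C. The scaling identity

By (38), $W_n=\int_m^\infty d\mu\,\langle\mathrm{tr}_DG_n\rangle$ for $n\ge d+2$. The mass integral can be removed.

**Rule 1.** *For $n\ge d+2$,*
$$(n-d)\,W_n=-\big[\mathrm{Tr}\,\Pi\,\mathrm D^{-1}\big]_n. \tag{39}$$

To see this, note that $\lambda\partial_\lambda\mathrm D=\Pi$. The cyclic property gives, for $j\ge d+1$,
$$\lambda\partial_\lambda\,\mathrm{Tr}\,\partial_m^j\mathrm D^{-1}=\mathrm{Tr}\,\partial_m^{j+1}\big(\Pi\,\mathrm D^{-1}\big). \tag{40}$$
The right-hand side also has an asymptotic expansion in $\lambda$. It is obtained by applying $\Pi$ to (32) and using $\|\Pi\mathrm D^{-1}\|\le1$, which follows from (4). Integrating this expansion in $\lambda$ shows that (34) may be differentiated term by term.

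At order $n$, the two sides of (39) therefore have the same $(j+1)$th derivative with respect to $m$. Their difference is a polynomial in $m$. Both sides are $O(m^{d+1-n})$, so the polynomial is zero and the rule is proved.

For $n\geq1$, the order $n$ term in the symbol of $\Pi\mathrm D^{-1}$ is
$$i\gamma_ip_iG_n+\gamma_iD_iG_{n-1}=-(m+\gamma_0D_0)G_n .$$
Together with (39), this proves (16).

The argument of Sec. V A applies to each box separately, so the density $\int d^dp\,\mathrm{tr}_D\mathrm{Tr}_0G_n$ is gauge invariant. It can be made manifestly so at any order by evaluating (7) in the spatial radial gauge centered at $\mathbf x$, where
$$A_i(\mathbf x+\mathbf y)=\sum_{l\ge0}\frac{(y_k\mathcal D_k)^l}{(l+2)\,l!}\,y_jF_{ji},\qquad D_0(\mathbf x+\mathbf y)=D_0-\sum_{l\ge0}\frac{(y_k\mathcal D_k)^l}{(l+1)!}\,y_jE_j .$$

## VI. The pseudo-parity odd effective action

### A. Dirac degrees of freedom

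$K$ is even in the Dirac matrices. By (3), the odd part of $\mathrm D^{-1}$ is $-(\gamma_0D_0+\Pi)K^{-1}$, and the odd part of $\Pi\mathrm D^{-1}$ is $m\Pi K^{-1}$. The traces that occur are first variations of $L=\mathrm{Tr}\log K$:
$$\begin{aligned}\lambda D_i\to\lambda D_i+\nu\gamma_i\ \ (M\text{ fixed}):&\qquad \delta L=-2\nu\,\mathrm{Tr}\,\Pi K^{-1},\\ M\to M+\nu\gamma_0D_0:&\qquad \delta L=\nu\,\mathrm{Tr}\,\gamma_0D_0K^{-1}.\end{aligned} \tag{41}$$

**Rule 2.** *Under either variation in (41), $L_{2k}$ contributes only at orders $n\ge d+2k$. At order $n=d+2k$ one may treat the $\gamma_i$ as the anticommuting $dx_i$ and replace*
$$\mathcal N\to Y+\gamma_0X,\qquad[\gamma_i,\mathcal N]\to2\,\iota_iY-2\gamma_0\,\iota_iX. \tag{42}$$

To prove it, expand every product of Dirac matrices in monomials with distinct factors. Call the number of spatial factors in a monomial its *degree*. Both variations are odd. The only odd monomial with nonzero trace has degree $d$:
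$$\mathrm{tr}_D(\gamma_0\gamma_1\cdots\gamma_d)=\eta\,(2i)^{d/2}.$$

In each term of $S$ the degree equals the order. So the order $l$ part of $\mathcal N$ has degree at most $l$, and its degree $l$ part is found by letting all $\gamma_i$ anticommute. Then $S$ becomes $\gamma_0E+F$. Each pair of factors $\gamma_0E$ gives a minus sign, as does each pair of factors $iE$ in (18). This is the first replacement in (42).

Under the second variation, the $2k$ explicit derivatives of $L_{2k}$ remain. The factors $S$ must supply degree $d$, and so $n\ge d+2k$.

Under the first variation, $F_{ij}$ and its derivatives do not change at first order, because $\gamma_i$ commutes with $D_j$. One derivative acting on some $\mathcal N$ is replaced by $[\gamma_i,\ \cdot\ ]$. On an even monomial this commutator removes the factor $\gamma_i$, or gives zero if there is none. This is the second replacement in (42), and it lowers the degree by one. The factors $S$ must now have order at least $d+1$, while $2k-1$ explicit derivatives remain. Again $n\ge d+2k$.

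In both cases equality requires the maximal degree in every factor, which completes the proof.

### B. The leading term

By Rule 2, the odd part of (34) vanishes at orders $n<d$, so $W_n^-=0$ there. At order $d$ only the second variation of $L_0$ contributes. It gives $\partial_\mu^jf$, with
$$f=-\langle\mathrm{tr}_D\,\gamma_0D_0\,\mathcal N\rangle_d=-\eta\,(2i)^{d/2}\langle D_0Y\rangle. \tag{43}$$
Eq. (19) follows from (38), once we show that $f$ exists and has the required decay.

A term of $Y$ of form degree $d$ with $2q$ factors $E$ has $d/2+q+1$ factors $N$. For $q\ge1$ its contribution to (43) converges absolutely and is $O(\mu^{-2q})$. Each derivative with respect to $\mu$ lowers the power by one.

For $q=0$, shift $D_0\to D_0+u$, so that $\partial_uN=2D_0N^2$ at $u=0$. The cyclic property gives
$$\mathrm{Tr}_0\big[D_0N(FN)^{d/2}\big]=\frac1d\,\partial_u\mathrm{Tr}_0(FN)^{d/2}\Big|_{u=0}.$$
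By (12), the last trace is a sum over closed paths on the time circle. It depends on $u$ only through $e^{-uk\beta}$, where $k$ is the total winding number. The derivative therefore selects paths with $k\ne0$. These have length at least $\beta$, so the result and its derivatives decrease exponentially with $\varepsilon$. This proves (19).

### C. Higher orders

The odd part of Rule 1, combined with (41), is
$$(n-d)\,W_n^-=-m\big[\mathrm{Tr}\,\Pi K^{-1}\big]_n=\frac m2\,[\partial_\nu L]_n .$$
$L_0$ does not depend on $\nu$, and Rule 2 removes all $L_{2k}$ with $2k>n-d$. This proves (17).

The variations needed in (9) and (10) are
$$\partial_\nu\mathcal N_i=[\gamma_i,\mathcal N],\qquad\partial_\nu\mathcal N_{ii}=2\mathcal D_i[\gamma_i,\mathcal N],\qquad\partial_\nu F_{ij}=0 .$$
After the cyclic property and one integration by parts, the first four terms of (10) give twice the four terms of (22), in the same order. Thus
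$$\partial_\nu L_2=\frac2d\big\langle p^2\,\mathrm{tr}_D\,\mathcal N_i[\gamma_i,\mathcal N]\big\rangle,\qquad\partial_\nu L_4=\frac8{d(d+2)}\big\langle p^4\,\mathrm{tr}_D\,J_i[\mathcal N]\,[\gamma_i,\mathcal N]\big\rangle. \tag{44}$$
For $n=d+4$ the prefactor in (17) is $m/8$, which gives (21).

For $n=d+2$ the prefactor is $m/4$, only $L_2$ contributes, and (42) applies. The trace needs one $\gamma_0$, so one factor $\mathcal N$ is $Y$ and the other is $\gamma_0X$. The two assignments give the same result, because $\mathcal D_i$ and $[\gamma_i,\ \cdot\ ]$ commute and each changes sign when moved to the other factor. Hence
$$\big\langle p^2\,\mathrm{tr}_D\,\mathcal N_i[\gamma_i,\mathcal N]\big\rangle_{d+2}=-4\eta(2i)^{d/2}\langle p^2\,\mathcal D_iY\,\iota_iX\rangle=4\eta(2i)^{d/2}\langle p^2\,Y\,\mathrm{div}X\rangle .$$
This proves (20).

### D. The 2+1-dimensional case

Write $\mathcal N=\mathsf z+\gamma_0\gamma_j\mathsf x_j+\gamma_1\gamma_2\mathsf y$. The products needed are
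$$\gamma_0\gamma_i\,\gamma_0\gamma_j=-\delta_{ij}-\epsilon_{ij}\gamma_1\gamma_2,\qquad \gamma_0\gamma_i\,\gamma_1\gamma_2=-\gamma_1\gamma_2\,\gamma_0\gamma_i=\epsilon_{ij}\gamma_0\gamma_j. \tag{45}$$
With them, the equation $\mathcal N=N+NS\mathcal N$ reads
$$\mathsf z=N-N(E_i\mathsf x_i+B\mathsf y),\qquad\mathsf x_j=N(E_j\mathsf z+\epsilon_{ij}E_i\mathsf y-\epsilon_{ij}B\mathsf x_i),\qquad\mathsf y=N(B\mathsf z-\epsilon_{ij}E_i\mathsf x_j).$$
Iteration gives the quantities in (23):
$$\mathsf z=N+Z+\cdots,\qquad \mathsf x_j=X_j+\tilde X_j+\cdots,\qquad \mathsf y=Y_{12}+\tilde Y+\cdots .$$

The only nonzero traces in (44) are
$$\mathrm{tr}_D\big(\gamma_0\gamma_j[\gamma_i,\gamma_1\gamma_2]\big)=-\mathrm{tr}_D\big(\gamma_1\gamma_2[\gamma_i,\gamma_0\gamma_j]\big)=4i\eta\,\delta_{ij}.$$
So $\partial_\nu L_2=8i\eta\langle p^2\,\mathsf y\,\mathcal D_i\mathsf x_i\rangle$. Its orders four and six give (24) and the $p^2$ term of (25).

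At order six, Rule 2 applies to $L_4$. The correspondence $Y+\gamma_0X\to Y+iX$ preserves products, so $J_i[\mathcal N]$ may be replaced by $J_i[N]+\gamma_0\gamma_jJ_{i|j}+\gamma_1\gamma_2J_{i|12}$. Then
$$[\partial_\nu L_4]_6=4i\eta\,\big\langle p^4\,(Y_{12}J_{i|i}-X_iJ_{i|12})\big\rangle,$$
which gives the rest of (25).

## VII. The pseudo-parity even effective action at fourth order

The even part of $\mathrm{Tr}\,\mathrm D^{-1}$ is $m\,\mathrm{Tr}K^{-1}=\frac12\partial_mL$. By (38), $W_n^+=-\frac12[L]_n$ for $n\ge d+2$. We take $d=2$ and $n=4$, and write $S_1=\gamma_0\gamma_iE_i$ and $S_2=\gamma_1\gamma_2B$.

Expanding the logarithm in $L_0$ gives
$$[L_0]_4=-\big\langle\mathrm{tr}_D\big[\tfrac12(NS_2)^2+(NS_1)^2NS_2+\tfrac14(NS_1)^4\big]\big\rangle .$$
By (45), $S_1NS_1=-P-\gamma_1\gamma_2Q$. Therefore
$$[L_0]_4=2\big\langle\tfrac12(NB)^2-NBNQ+\tfrac14(NQ)^2-\tfrac14(NP)^2\big\rangle .$$

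In $L_2$ we insert $\mathcal N=N+\gamma_0\gamma_jX_j+Z+\gamma_1\gamma_2Y_{12}+\cdots$ and integrate by parts:
$$[L_2]_4=\big\langle p^2\big[2N_i\mathcal D_iZ-(\mathcal D_iX_j)^2\big]\big\rangle=2\big\langle p^2\big[N_{ii}NPN-\tfrac12(\mathcal D_iX_j)^2\big]\big\rangle .$$

Finally, $[L_4]_4$ is (10) with $\mathcal N=N$ and $F_{ij}=\epsilon_{ij}B$. The sum of the three contributions, multiplied by $-\frac12$, is (26).

## Appendix A: The trace norm estimate

We prove (35). Put $r'=r+d+1$, so that $r'\le2r$.

*The cutoff.* Take a box between $\mathcal B$ and $\mathcal B'$. Convolve its characteristic function with $r'$ mollifiers, each of width proportional to $1/r'$. Placing each derivative on a different mollifier gives
$$|\partial^\alpha\chi|\le(Cr)^{|\alpha|},\qquad|\alpha|\le r'.$$
This is Ehrenpreis's construction [23].

*The propagator.* For real $\mathbf x$, (6) gives $\|G\|\le1/\kappa$. The eigenvalues $i\phi$ of $D_0$ form $N_f$ arithmetic progressions of step $2\pi i/\beta$, and $\mu^2+p^2+\phi^2\ge\frac12(\kappa^2+\phi^2)$. Since $\kappa^2\geq m^2+\delta^2>0$, the Hilbert-Schmidt norm obeys
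$$\|G\|_2^2=\mathrm{tr}_D\mathrm{Tr}_0N\le C/\kappa .$$

Choose $\rho>0$ so that $\|A_0(\mathbf z)-A_0(\mathbf x)\|\le\frac12\sqrt{m^2+\delta^2}$ on the complex polydisc of radius $\rho$ about any $\mathbf x\in\mathcal B'$. Then
$$G(\mathbf z)=G(\mathbf x)\big[1+\gamma_0\big(A_0(\mathbf z)-A_0(\mathbf x)\big)G(\mathbf x)\big]^{-1}$$
is holomorphic there, and both norms are at most doubled.

*Pointwise bound.* We have $v=\pm(\gamma_iD_iG)^r\chi$, each derivative acting on everything to its right. For $|\alpha|\le d+1$, $\partial^\alpha v(\mathbf x)$ involves at most $r'$ derivatives of $\chi$. We may therefore replace $\chi$ by its Taylor polynomial of degree $r'$ at $\mathbf x$. On the polydisc this polynomial is bounded by $e^{Cr}$.

All factors are now holomorphic. Estimate each derivative by Cauchy's inequality, reducing the radius by $\rho/r'$ each time. Every $D_i$ or $\partial_i$ then costs at most a factor $Cr$. Use the Hilbert-Schmidt norm for two of the factors $G$ and the operator norm for the other $r-2$. This gives
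$$\|\partial^\alpha v(\mathbf x)\|_1\le e^{Cr}(Cr)^{r'}\kappa^{1-r}\le C^r\,r!\,\kappa^{1-r},\qquad|\alpha|\le d+1. \tag{A1}$$

*The norm of the map.* Since $v$ has compact support in $\mathcal B'$, it has a Fourier series $\sum_{\mathbf k}v_{\mathbf k}e^{i\mathbf k\mathbf x}$ there. As a map from $\mathcal H$ to $L^2(\mathcal B',\mathcal H)$, each term has trace norm $|\mathcal B'|^{1/2}\|v_{\mathbf k}\|_1$. By (A1),
$$\|v_{\mathbf k}\|_1\le C^rr!\,\kappa^{1-r}(1+|\mathbf k|)^{-d-1}.$$
Summing over $\mathbf k$ proves (35).

For a smooth background, take any fixed cutoff and use the Leibniz rule with $\partial_iG=-G\gamma_0(\partial_iA_0)G$. Every term contains at least $r$ factors $G$, so (A1) holds with some constant $C_r$. The same counting gives $\|\partial_\mu^jG_n\|_1=O(\kappa^{-n-j})$ for $n+j\ge1$, as used in Sec. V.

## Appendix B: Constant fields

*Growth of the coefficients.* Take $m>0$, one flavor, $A_i=0$ and $A_0=i\mathcal Ex_1$, with $\mathcal E>0$ and quantized flux through the $(x_0,x_1)$ torus. Let $V$ be the volume of space. The sum over Landau levels gives [24]
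$$\mathrm{Tr}\,e^{-tK}=\frac{2^{d/2}\beta V}{\lambda^d(4\pi t)^{(d+1)/2}}\;e^{-tm^2}\,\lambda\mathcal Et\coth(\lambda\mathcal Et),$$
up to finite size terms that do not contribute at any order in $\lambda$.

Now use $W_n^+=\frac12\int_0^\infty\frac{dt}t\,[\mathrm{Tr}\,e^{-tK}]_n$. For even $n\ge d+2$, with $\zeta_R$ the Riemann function,
$$|W_n^+|=\frac{2^{d/2}\beta Vm^{d+1}}{(4\pi)^{(d+1)/2}}\;\zeta_R(n)\;\Gamma\Big(n-\frac{d+1}2\Big)\Big(\frac{\mathcal E}{\pi m^2}\Big)^n. \tag{B1}$$
This is the familiar divergence of the Euler-Heisenberg series [25]. Letting $\lambda\to0$ in (15) shows that the constant on its right-hand side must be at least $|W_r|$. The factor $r!$ is therefore needed.

*Check of the nonlinear terms.* Take $d=2$, a constant $B=ib$, and $A_0=ia(x_1)$. The exact variation of the imaginary part is
$$\frac{\delta W^-}{\delta a}=-im\int dx_0\,\mathrm{tr}_D\,\gamma_0K^{-1}(x,x).$$
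For $a=\mathcal Ex_1$ it is obtained by summing Schwinger's kernel [24] over images in time. To first order in $b$,
$$\begin{aligned}\frac{\delta W^-}{\delta a}&=\frac{i\eta mb}{2\pi}\int_0^\infty dt\,e^{-tm^2}\exp\Big[\tfrac14\big(\mathcal E\coth\mathcal Et-t^{-1}\big)\partial_a^2\Big]\sum_\omega e^{-t(\omega+a)^2}\\&=\frac{i\eta mb}{2\pi}\Big[g_1+\frac{\mathcal E^2}{12}\,\partial_a^2g_2+\mathcal E^4\,\partial_a^2\Big(\frac{\partial_a^2g_3}{144}-\frac{g_4}{30}\Big)+\cdots\Big].\end{aligned} \tag{B2}$$
The variation of (29) reproduces the $\mathcal E^2$ term.

At sixth order, let primes denote $\partial_1$. After integration by parts, (25) reduces to
$$W_6^-=i\eta mb\,\Big\langle a''\Big[p^2a'^2N^6+\tfrac12p^4\big(11N^4N'^2+12N^5N''\big)\Big]\Big\rangle .$$
The part quadratic in $a''$ has no first variation when $a$ is linear. The rest is $i\eta mb\int d^2x\,c(a)\,a'^2a''$, where
$$c=\sum_\omega\int\frac{d^2p}{(2\pi)^2}\Big[p^2N^6+p^4\big(70(\omega+a)^2N^8-12N^7\big)\Big]=\frac1{2\pi}\Big(\frac{\partial_a^2g_3}{144}-\frac{g_4}{30}\Big).$$
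Its variation at $a=\mathcal Ex_1$ is $i\eta mb\,\mathcal E^4\,\partial_a^2c$, which is the $\mathcal E^4$ term of (B2).
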